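\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\nc}{\newcommand}
\nc{\la}{\lambda}\nc{\al}{\alpha}\nc{\be}{\beta}\nc{\om}{\omega}
\nc{\T}{\otimes}\nc{\U}{\mathrm U}
\nc{\bC}{\mathbb C}\nc{\bZ}{\mathbb Z}\nc{\bQ}{\mathbb Q}
\nc{\bR}{\mathbb R}\nc{\bP}{\mathbb P}\nc{\bA}{\mathbb A}
\nc{\fg}{\mathfrak g}\nc{\fp}{\mathfrak p}\nc{\fl}{\mathfrak l}
\nc{\fa}{\mathfrak a}\nc{\fn}{\mathfrak n}
\nc{\msl}{\mathfrak{sl}}\nc{\mgl}{\mathfrak{gl}}
\nc{\bt}{{\bf t}}\nc{\bk}{{\bf k}}\nc{\bs}{{\bf s}}
\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}\nc{\cL}{\mathcal L}
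\nc{\cO}{\mathcal O}\nc{\cU}{\mathcal U}\nc{\cW}{\mathcal W}
\nc{\tV}{\widetilde V}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Truncated flag varieties]{Truncated flag varieties in all types: crystals, polytopes, and cyclic tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dominant coweight of a semisimple Lie algebra grades every irreducible module, and discarding the high degrees leaves a module over a parabolic subalgebra. To any collection of such truncations we attach a module given by explicit relations. We prove that it inherits the canonical basis, compute its character by a truncated Cauchy formula on the crystal, and construct monomial bases labeled by convex polytopes. Its dual is the space of sections of a divisor on an orbifold modification of the flag variety, whose boundary strata are indexed by Bruhat chains. For minuscule coweights we identify the module with the cyclic tensor product of the truncations. This is done for arbitrary highest weights in type $A$, and for any single highest weight in all types. The resulting truncated flag varieties are projectively normal and Cohen--Macaulay, and the complete ones are smooth.
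\end{abstract}

\maketitle

\section{Introduction}
Truncated Grassmannians are the images of Grassmannians under the projections that forget the Pl\"ucker coordinates of high degree \cite{BSS25,Fe24,Fe26}. Feigin and Makhlin \cite{FM26} described their coordinate rings through cyclic tensor products of truncated wedge powers. They found a Cauchy-type decomposition of these products and monomial bases labeled by polytopes. Their proofs depend on the RSK correspondence and on the absence of multiplicities for the Levi subalgebra. In this paper we study the same questions for an arbitrary semisimple Lie algebra, an arbitrary parabolic subalgebra, and arbitrary highest weights.

Let $\fg$ be a complex semisimple Lie algebra with Weyl group $W$, and let $\xi$ be a dominant integral coweight. Write $\fg=\fa\oplus\fl\oplus\fa_+$ according to whether the eigenvalues of $\xi$ are negative, zero, or positive, and set $\fp^-=\fl\oplus\fa$. A vector of weight $\nu$ in the irreducible module $V_\mu$ is given the degree $\langle\mu-\nu,\xi\rangle$. The degree of the extremal vector $v_{w\mu}$ is denoted by $d_w(\mu)$. The \emph{truncation} $V_\mu^r$ is the quotient of $V_\mu$ by the vectors of degree larger than $r$; it is a cyclic $\fp^-$-module. We call $\xi$ \emph{minuscule} if $\langle\al,\xi\rangle\le1$ for all roots $\al$. In that case $\fa$ is abelian and the degree is the PBW degree with respect to $\fa$.

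Let $\bt=((\la_1,r_1),\dots,(\la_m,r_m))$ be a collection of dominant weights and nonnegative integers. For $S\subset[m]$ put $\la_S=\sum_{i\in S}\la_i$ and $r_S=\sum_{i\in S}r_i$, and let $\la=\la_{[m]}$. We consider two $\fp^-$-modules. The first is the cyclic tensor product
\[
V_\bt=V_{\la_1}^{r_1}\odot\dots\odot V_{\la_m}^{r_m},
\]
that is, the submodule of the tensor product generated by the product of the cyclic vectors. The second, $\tV_\bt$, is the quotient of $V_\la$ by the $\fp^-$-submodule generated by
\begin{equation}\label{eq:rel}
\text{the vectors of degree larger than }\ N_w=\sum_{i=1}^m\min\bigl(r_i,d_w(\la_i)\bigr)\ \text{ in }\ \U(\fa_+)v_{w\la},
\end{equation}
for all $w\in W$. For Grassmannians, the $N_w$ are the right-hand sides of the inequalities that define the polytopes of \cite{FM26}.

Let $\cB(\la)$ be the crystal of $V_\la$. If $\mu$ and $\la-\mu$ are dominant, write $b\mapsto b'\T b^\mu$ for the embedding $\cB(\la)\to\cB(\la-\mu)\T\cB(\mu)$, in Kashiwara's convention. Define
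\[
\cB_\bt=\{b\in\cB(\la):\ \deg b^{\la_S}\le r_S\ \text{ for all }S\subset[m]\}.
\]

\begin{theoremA}\label{thA}
The canonical basis vectors labeled by $\cB_\bt$ form a basis of $\tV_\bt$, and all the others vanish in $\tV_\bt$. As an $\fl$-module,
\[
\tV_\bt\simeq\bigoplus_{b\in\cB_\bt,\ b\text{ is }\fl\text{-highest}}V^{\fl}_{\wt b}.
\]
\end{theoremA}

The theorem matches conditions indexed by $w\in W$ with conditions indexed by $S\subset[m]$. For Grassmannians the former bound the rows of a Young diagram and the latter bound its columns (Example \ref{ex:Gr}). The next theorem compares the two modules.

\begin{theoremA}\label{thB}
There is a natural surjection $\tV_\bt\to V_\bt$. If $\xi$ is minuscule, it is an isomorphism in each of the following cases:
\begin{enumerate}
\item[(i)] $\fg=\msl_n$ and the weights $\la_i$ are arbitrary;
\item[(ii)] $\fg$ is arbitrary and $\la_1=\dots=\la_m$;
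\item[(iii)] $\fg$ is arbitrary and $m=2$.
\end{enumerate}
\end{theoremA}

In these cases we thus obtain defining relations, a basis, and the character of the cyclic tensor product. The assumption on $\xi$ cannot be dropped (Remark \ref{rem:fail}). We have not settled whether the surjection is bijective for minuscule $\xi$ in the remaining cases, that is, for three or more factors with unequal weights outside type $A$.

Fix a reduced word $(i_1,\dots,i_\ell)$ for the longest element $w_0$ and put $f^\bs=f_{i_1}^{s_1}\cdots f_{i_\ell}^{s_\ell}$. For $\bk\in\bZ_{\ge0}^m$, let $\bk\bt$ be the collection of pairs $(k_i\la_i,k_ir_i)$.

\begin{theoremA}\label{thC}
There is a rational convex subpolytope $\Delta_\bt$ of the string polytope of $\la$ such that the vectors $f^\bs v_\la$, $\bs\in\Delta_\bt\cap\bZ^\ell$, form a basis of $\tV_\bt$. The algebra $\bigoplus_\bk\tV_{\bk\bt}^*$ is finitely generated and degenerates flatly to a normal toric algebra. It is normal and Cohen--Macaulay, with rational singularities.
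\end{theoremA}

We now turn to geometry. Let $G$ be the simply connected group of $\fg$, and let $L\subset P^-$ be the subgroups with Lie algebras $\fl\subset\fp^-$. Let $X=G/Q$ be any flag variety, with line bundles $\cL_\mu$. The $P^-$-orbits $C_w\subset X$ are indexed by $\cW=W_L\backslash W/W_Q$, and $C_e$ is open. We write $v\le w$ if $C_w\subset\overline{C_v}$.

\begin{theoremA}\label{thD}
There is a normal projective $P^-$-variety $Y$ with an equivariant birational morphism $\pi:Y\to X$, an isomorphism over $C_e$, with the following properties.
\begin{enumerate}
\item[(a)] The complement of $C_e$ in $Y$ is a union of prime divisors $E_w$, $w\in\cW\setminus\{e\}$. A collection of these divisors has a common point if and only if their indices form a chain. The pair $(Y,\bigcup E_w)$ is locally a quotient of a smooth pair with simple normal crossings by a finite abelian group.
\item[(b)] There are positive rational multiples $\cE_w$ of $E_w$ such that the divisors
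\[
D(\mu,r)=\pi^*\cL_\mu-\sum_w\max\bigl(0,d_w(\mu)-r\bigr)\cE_w
\]
are semiample for all dominant characters $\mu$ of $Q$ and all $r\ge0$. If the $\la_i$ are characters of $Q$, then $H^0\bigl(Y,\sum_iD(\la_i,r_i)\bigr)=\tV_\bt^*$.
\item[(c)] If $\xi$ is minuscule, then $Y$ is smooth and the boundary has simple normal crossings. For every ample $\cL_\kappa$, the variety $Y$ is then the closure of the $P^-$-orbit of the product of highest weight lines in $\prod_{r=0}^{d_{w_0}(\kappa)}\bP(V_\kappa^r)$.
\end{enumerate}
\end{theoremA}

For regular $\xi$, the variety $Y$ has one boundary divisor for each proper Schubert subvariety of $X$. In \cite{Fe26} Feigin considers truncations by Demazure modules, and suggests as a conjecture that the simultaneous blow-up of all Schubert varieties in $G/B$ is smooth. We show that this fails for $Sp_4$ (Example \ref{ex:Sp4}). Theorem \ref{thD} gives a replacement valid in all types, with weighted blow-ups and smoothness in the orbifold sense.

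Let us comment on earlier work. For Grassmannians, Theorems \ref{thA} and \ref{thB} recover the decomposition in \cite{FM26}, which is closely tied to the theorem of De Concini, Eisenbud, and Procesi on products of determinantal ideals \cite{DEP80}; see also \cite{Kz}. Our polytopes are not the chain-type polytopes of \cite{FM26}. The toric degeneration follows the method of Caldero \cite{Ca02} and Alexeev--Brion \cite{AB04}. The variety $Y$ is a relative of Thaddeus's spaces of broken orbits \cite{Th99}. For $\bC^*$-actions without finite isotropy, smoothness of such spaces is proved in \cite{MMW,ORSW,OS}, and blow-ups of cominuscule varieties of this kind are studied in \cite{Di,FW,FMW,Fe26}. The smoothness in part (c) is therefore close to known results. The new points of Theorem \ref{thD} are the treatment of arbitrary $\xi$, the computation of sections, and the projective embedding.

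Section \ref{sec:prelim} recalls facts about canonical bases. Section \ref{sec:pol} studies the span of the dual canonical vectors labeled by $\cB_\bt$ and constructs the polytopes. Section \ref{sec:rep} compares this span with cyclic tensor products. Section \ref{sec:var} constructs $Y$ and identifies the span with $\tV_\bt^*$, which completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cartan products}
The Cartan embeddings $V_{\mu+\mu'}\subset V_\mu\T V_{\mu'}$ make $\bigoplus_\mu V_\mu^*$ a commutative domain, namely the total coordinate ring of the full flag variety. Products of subspaces are taken in this ring. The degree $j$ part of $V_\mu^*$ is denoted by $V_\mu^*(j)$, and
\[
F(\mu,r)=(V_\mu^r)^*=\bigoplus_{j\le r}V_\mu^*(j).
\]
Degrees add under multiplication. Since $V_\bt$ is the image of $V_\la$ in $\bigotimes_iV_{\la_i}^{r_i}$, we have
\begin{equation}\label{eq:dual}
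V_\bt^*=F(\la_1,r_1)\cdots F(\la_m,r_m)\subset V_\la^*.
\end{equation}

\subsection{Canonical bases}
Let $\{g_b\}_{b\in\cB(\la)}$ be the canonical basis of $V_\la$ at $q=1$, and let $\{b^*\}$ be the dual basis. The Cartan component is spanned by a part of the canonical basis of the tensor product, and that basis is unitriangular with respect to the product basis \cite[27.1.7, 27.3.2]{Lu93}. Thus in $V_{\la-\mu}\T V_\mu$ one has
\begin{equation}\label{eq:tri}
g_b\in g_{b'}\T g_{b^\mu}+\spa\{g_{c'}\T g_c:\ \wt c<\wt b^\mu\}.
\end{equation}
The crystal embeddings are coassociative.

\subsection{String coordinates}\label{sec:string}
Each $b\in\cB(\la)$ has string coordinates $\bs(b)\in\bZ_{\ge0}^\ell$, with $b=\tilde f_{i_1}^{s_1}\cdots\tilde f_{i_\ell}^{s_\ell}b_\la$. The pairs $(\la,\bs(b))$ are exactly the lattice points of a rational polyhedral cone \cite{Li98,BZ01}. For a nonzero $\phi\in V_\la^*$, let $\mathfrak v(\phi)$ be the lexicographically largest exponent in the polynomial
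\[
\phi\bigl(\exp(z_1f_{i_1})\cdots\exp(z_\ell f_{i_\ell})v_\la\bigr).
\]
Then $\mathfrak v(\phi\psi)=\mathfrak v(\phi)+\mathfrak v(\psi)$, and $\mathfrak v(b^*)=\bs(b)$ by \cite{Kv15}.

\section{Polytopes}\label{sec:pol}

\subsection{Compatibility with the dual canonical basis}
Set
\[
A_\bt=\spa\{b^*:\ b\in\cB_\bt\}\subset V_\la^*.
\]

\begin{lem}\label{lem:based}
The space $F(\mu,r)V_{\la-\mu}^*$ is spanned by the $b^*$ with $\deg b^\mu\le r$. Consequently,
\begin{equation}\label{eq:cap}
A_\bt=\bigcap_{S\subset[m]}F(\la_S,r_S)\,V_{\la-\la_S}^*.
\end{equation}
\end{lem}
\begin{proof}
The annihilator of this space is the kernel of $V_\la\to V_{\la-\mu}\T V_\mu^r$. Since $\xi$ is dominant, \eqref{eq:tri} shows that the kernel contains $g_b$ whenever $\deg b^\mu>r$. Take a nonzero combination of the remaining $g_b$, and choose a term with $\wt b^\mu$ maximal. The tensor $g_{b'}\T g_{b^\mu}$ occurs in no other term, so the combination is not in the kernel.
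\end{proof}

By \eqref{eq:dual} and \eqref{eq:cap} we have $V_\bt^*\subset A_\bt$. Moreover,
\[
R_\bt=\bigoplus_{\bk\in\bZ_{\ge0}^m}A_{\bk\bt}\,u^\bk
\]
is an algebra, where $u_1,\dots,u_m$ are auxiliary variables. The right-hand side of \eqref{eq:cap} has the same shape as the Conca--Herzog decomposition of a product of ideals of linear forms \cite{CH03}.

\begin{lem}\label{lem:standard}
Write $b\in\cB(\la)$ as $b_1\T\dots\T b_m$ with $b_i\in\cB(\la_i)$. The products $b_1^*\cdots b_m^*$, $b\in\cB(\la)$, are linearly independent.
\end{lem}
\begin{proof}
Iterating \eqref{eq:tri}, we see that $g_b-g_{b_1}\T\dots\T g_{b_m}$ is a combination of tensors $g_{c_1}\T\dots\T g_{c_m}$ such that, for some $j$, we have $\wt c_j<\wt b_j$ and $c_i=b_i$ for $i>j$. Hence the pairing between the products and the $g_b$ is unitriangular.
\end{proof}

\subsection{Truncated string polytopes}
We call a function \emph{piecewise linear} if it is built from integral linear forms by sums, differences, and maxima.

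\begin{lem}\label{lem:PL}
The number $\deg b^\mu$ is a piecewise linear function of $(\la,\mu,\bs(b))$.
\end{lem}
\begin{proof}
The tensor product rule says that
\[
\tilde f_i^k(b_1\T b_2)=\tilde f_i^jb_1\T\tilde f_i^{k-j}b_2,\qquad j=\min\bigl(k,\max(0,\varphi_i(b_1)-\varepsilon_i(b_2))\bigr).
\]
Kashiwara's embedding into a tensor product of elementary crystals realizes every $\cB(\mu)$ inside $\bZ^\ell$ \cite{Ka93,Na99}. By the rule, in these coordinates $\varepsilon_i$, $\varphi_i$, and $(k,b)\mapsto\tilde f_i^kb$ are piecewise linear, jointly with $\mu$. The weight is linear. Now apply the rule $\ell$ times to $\tilde f_{i_1}^{s_1}\cdots\tilde f_{i_\ell}^{s_\ell}(b_{\la-\mu}\T b_\mu)$.
\end{proof}

\begin{prop}\label{prop:toric}
The set $\Gamma=\{(\bk,\bs(b)):\ b\in\cB_{\bk\bt}\}$ consists of the lattice points of a rational convex polyhedral cone. The algebra $R_\bt$ is finitely generated and degenerates flatly to $\bC[\Gamma]$. It is normal and Cohen--Macaulay, with rational singularities.
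\end{prop}
\begin{proof}
By Subsection \ref{sec:string} and Lemma \ref{lem:PL}, $\Gamma$ is the set of lattice points in a finite union $\mathcal C$ of closed rational polyhedral cones. The values of $\mathfrak v$ on the basis of $A_{\bk\bt}$ are distinct, so $\Gamma$ is the value semigroup of $R_\bt$. Hence the rational points of $\mathcal C$ are closed under addition, and $\mathcal C$ is convex.

It follows that $\bC[\Gamma]$ is a finitely generated normal toric algebra. It is the associated graded algebra of $R_\bt$ for $\mathfrak v$. This gives finite generation and a flat one-parameter degeneration, as in \cite{Ca02,AB04}. A normal toric algebra has the three listed properties, and they pass from the special fiber to $R_\bt$.
\end{proof}

Let $\Delta_\bt$ be the section of $\mathcal C$ by $\bk=(1,\dots,1)$. The matrix $\bigl(b^*(f^{\bs(c)}v_\la)\bigr)_{b,c\in\cB_\bt}$ is triangular with nonzero diagonal, because $\mathfrak v(b^*)=\bs(b)$. We obtain the following.

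\begin{cor}\label{cor:monomial}
The vectors $f^\bs v_\la$, $\bs\in\Delta_\bt\cap\bZ^\ell$, form a basis of the quotient $A_\bt^*$ of $V_\la$.
\end{cor}

For an integer $j\ge0$, write $j\bt$ for $(j,\dots,j)\bt$.

\begin{cor}\label{cor:integral}
Suppose that $\phi\in V_\la^*$ satisfies $\phi^n+a_1\phi^{n-1}+\dots+a_n=0$ with $a_j\in A_{j\bt}$. Then $\phi\in A_\bt$.
\end{cor}
\begin{proof}
Append the pair $(\rho,d_{w_0}(\rho))$ to $\bt$, where $\rho$ is the sum of the fundamental weights. Call the result $\bt'$. Then $R_{\bt'}$ has a component equal to $V_\rho^*$, so its fraction field contains all rational functions on the full flag variety. It also contains $b_\la^*u_1\cdots u_m$. Hence $\phi\,u_1\cdots u_m$ lies in the fraction field. It is integral over the normal ring $R_{\bt'}$, so it belongs to that ring.
\end{proof}

\begin{example}\label{ex:Gr}
Let $\fg=\msl_n$, $\xi=\om_d^\vee$ with $d\le n-d$, and all $\la_i=\om_d$. Assume $r_1\le\dots\le r_m$. The $\fl$-highest elements of $\cB(m\om_d)$ correspond to Young diagrams with $m$ columns of heights $0\le c_1\le\dots\le c_m\le d$. For such an element, $\deg b^{j\om_d}=c_1+\dots+c_j$. So $b\in\cB_\bt$ if and only if
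\[
c_1+\dots+c_j\le r_1+\dots+r_j\quad\text{for all }j.
\]
We have $\sum_i\min(c_i,k)=\min_j\bigl(c_1+\dots+c_j+(m-j)k\bigr)$. By convex duality, the condition is therefore equivalent to $\sum_i\min(c_i,k)\le\sum_i\min(r_i,k)$ for all $k$. This is the weak dominance condition on rows in \cite[Theorem A]{FM26}.
\end{example}

\section{Representations}\label{sec:rep}
Throughout this section $\xi$ is minuscule, except in the final remark. We prove that $V_\bt^*=A_\bt$ in the three cases of Theorem \ref{thB}.

\subsection{Splitting the Cartan component}
The following lemma rests on Kostant's description of the Cartan component as the top eigenspace of the Casimir operator.

\begin{lem}\label{lem:split}
Let $v\in V_{\mu+\mu'}\subset V_\mu\T V_{\mu'}$, and write $v=\sum_iv_i$ according to the degree in the first factor. If $v_j=0$, then both $v_{<j}=\sum_{i<j}v_i$ and $v_{>j}=\sum_{i>j}v_i$ belong to $V_{\mu+\mu'}$.
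\end{lem}
\begin{proof}
Let $\Omega=\sum_ax_a\T x^a$, where $x_a$ and $x^a$ are dual bases of $\fg$ for the Killing form. Choose Hermitian forms on $V_\mu$ and $V_{\mu'}$ invariant under the compact form of $\fg$, so that weight spaces are orthogonal. The operator $\Omega$ acts by $(\mu,\mu')$ on $V_{\mu+\mu'}$ and by strictly smaller real scalars on the other components. Hence the Hermitian form
\[
q(v)=\bigl\langle((\mu,\mu')-\Omega)v,v\bigr\rangle
\]
is nonnegative and vanishes exactly on $V_{\mu+\mu'}$.

Since $\xi$ is minuscule, $\Omega$ changes the degree in the first factor by at most one. So $v_{<j}$ and $v_{>j}$ are orthogonal for $q$, and $0=q(v)=q(v_{<j})+q(v_{>j})$. Both summands must vanish.
\end{proof}

\begin{prop}\label{prop:two}
If $m=2$, then $V_\bt^*=A_\bt$.
\end{prop}
\begin{proof}
Let $v\in V_\la$ be homogeneous and annihilated by $V_\bt^*$. We must show that $A_\bt$ annihilates $v$. If $\deg v>r_1+r_2$, this follows from \eqref{eq:cap} with $S=\{1,2\}$.

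Otherwise $v_i=0$ for $\deg v-r_2\le i\le r_1$, and we apply Lemma \ref{lem:split} with $j=r_1$. The vector $v_{>j}\in V_\la$ is annihilated by $F(\la_1,r_1)V_{\la_2}^*$, and $v_{<j}\in V_\la$ is annihilated by $V_{\la_1}^*F(\la_2,r_2)$. Both spaces contain $A_\bt$.
\end{proof}

\begin{lem}\label{lem:exchange}
If $a>c$, then $V_\mu^*(a)V_\mu^*(c)\subset V_\mu^*(a-1)V_\mu^*(c+1)$.
\end{lem}
\begin{proof}
Let $v\in V_{2\mu}$ have degree $a+c$, and suppose $v_{a-1}=0$. Then $v_{>a-1}$ lies in $V_{2\mu}$, so it is a symmetric tensor. In each of its terms the first degree is at least $a$ and the second is at most $c<a$. Thus it is zero, and in particular $v_a=0$.
\end{proof}

For Grassmannians, Lemma \ref{lem:exchange} is the exchange property of minors from \cite{DEP80}.

\begin{prop}\label{prop:equal}
If $\la_1=\dots=\la_m=\mu$, then $V_\bt^*=A_\bt$.
\end{prop}
\begin{proof}
Assume $r_1\le\dots\le r_m$. Let $b=b_1\T\dots\T b_m\in\cB_\bt$ and put $c_i=\deg b_{m+1-i}$. Then
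\begin{equation}\label{eq:maj}
c_1+\dots+c_j\le r_1+\dots+r_j\quad\text{for all }j.
\end{equation}
We claim that \eqref{eq:maj} implies $\prod_iV_\mu^*(c_i)\subset V_\bt^*$. This is clear if $c_i\le r_i$ for all $i$. Otherwise let $j$ be minimal with $c_j>r_j$. There is $i<j$ with $c_i<r_i$, and then $c_i<c_j$. Replace $(c_i,c_j)$ by $(c_i+1,c_j-1)$. This preserves \eqref{eq:maj} and decreases $\sum_k\max(0,c_k-r_k)$. By Lemma \ref{lem:exchange}, it can only enlarge the product. The claim follows by induction.

Thus $b_1^*\cdots b_m^*\in V_\bt^*$ for all $b\in\cB_\bt$. Lemma \ref{lem:standard} gives $\dim V_\bt^*\ge|\cB_\bt|=\dim A_\bt$.
\end{proof}

\subsection{Products of weight spaces}
To treat unequal weights in type $A$, we need a fact about the algebra $\fn$ of strictly upper triangular $M\times M$ matrices. Let $\cU=\U(\fn)$. It is graded by $\bZ^M$, with the matrix unit $e_{pq}$ in weight $\epsilon_p-\epsilon_q$. For $\delta\in\bZ^M$ and $T\subset[M]$ write $\delta(T)=\sum_{p\in T}\delta_p$. Fix a weight $\gamma$ of $\cU$ and define subspaces of $\cU_\gamma$ by
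\[
J(\delta)=\cU_\delta\,\cU_{\gamma-\delta},\qquad J(T,c)=\sum_{\delta(T)\ge c}J(\delta).
\]

Let $\fn'$ be spanned by the $e_{pq}\in\fn$ with $p\in T$ and $q\notin T$, and let $\fn''$ be spanned by the other matrix units in $\fn$. Both are subalgebras, and $\cU=\U(\fn')\U(\fn'')$. Use the subscript $\ge c$ for the sum of the weight spaces with $\delta(T)\ge c$. Right multiplication by $\U(\fn')$ preserves $\cU_{\ge c}$, and $\cU_{\ge c}\subset\U(\fn')_{\ge c}\U(\fn'')$. Therefore
\begin{equation}\label{eq:PBW}
J(T,c)=\cU_\gamma\cap\U(\fn')_{\ge c}\U(\fn'').
\end{equation}

\begin{lem}\label{lem:flow}
If $\delta([M])=0$, then $J(\delta)=\bigcap_{T\subset[M]}J(T,\delta(T))$.
\end{lem}
\begin{proof}
The inclusion $\subset$ is clear. For the converse, pass to the associated graded algebra $S(\fn)$ for the PBW filtration. By \eqref{eq:PBW}, $\gr J(T,c)$ is spanned by the monomials $\prod e_{pq}^{s_{pq}}$ of weight $\gamma$ with
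\[
\sum_{p\in T,\,q\notin T}s_{pq}\ge c.
\]
Suppose a monomial satisfies these inequalities with $c=\delta(T)$ for all $T$. They are the cut conditions for a flow with capacities $s_{pq}$ and divergence $\delta$. By Gale's theorem \cite[Chapter 11]{Sch03}, there are integers $0\le s'_{pq}\le s_{pq}$ with $\sum s'_{pq}(\epsilon_p-\epsilon_q)=\delta$. So the monomial has a factor of weight $\delta$ and lies in $\gr J(\delta)$. We conclude that
\[
\gr\bigcap_TJ(T,\delta(T))\subset\bigcap_T\gr J(T,\delta(T))\subset\gr J(\delta).
\]
Comparing dimensions proves the lemma.
\end{proof}

\subsection{Arbitrary weights in type $A$}
Let $\fg=\msl(V)$. The coweight $\xi$ gives a decomposition $V=V'\oplus V''$, and the degree of a wedge monomial is the number of its factors from $V''$. Write $\la=\om_{k_1}+\dots+\om_{k_M}$ with $k_1\ge\dots\ge k_M$, and put $\om_T=\sum_{p\in T}\om_{k_p}$. For $x\in\bZ^M$ let
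\[
\Pi_x=V_{\om_{k_1}}^*(x_1)\cdots V_{\om_{k_M}}^*(x_M).
\]

\begin{prop}\label{prop:howe}
The space $\Pi_x$ is spanned by the $b^*$ such that $\deg b=x([M])$ and $\deg b^{\om_T}\le x(T)$ for all $T\subset[M]$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:based}, we must show that $\Pi_x=\bigcap_TF(\om_T,x(T))V^*_{\la-\om_T}$ in degree $x([M])$. All these spaces are $GL(V')\times GL(V'')$-modules, so we may compare their multiplicity spaces.

We use skew Howe duality \cite{Ho95}. The module $V_\la$ is the space of $\fn$-invariants of $\mgl_M$-weight $k=(k_1,\dots,k_M)$ in
\[
\bigwedge(V\T\bC^M)=\bigoplus_{\al,\be}\mathbb S_{\al^t}V'\T\mathbb S_{\be^t}V''\T\mathsf W_\al\T\mathsf W_\be.
\]
Here $\mathbb S$ denotes a Schur functor and $\mathsf W_\al$ is an irreducible $\mgl_M$-module. The multidegree $x$ is the weight in the factor $\mathsf W_\be$.

Fix $\al,\be$ with $|\be|=x([M])$ and put $\gamma=\al+\be-k$. Regard $\mathsf W_\be^*$ as a right $\cU$-module and $\mathsf W_\al^*$ as a left one, both generated by their lowest weight vectors. The multiplicity space in $V_\la^*$ is a weight space of $\mathsf W_\be^*\T_\cU\mathsf W_\al^*$. By the standard presentation of these modules, it equals $\cU_\gamma/I$, where
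\[
I=\cU_\gamma\cap\sum_i\Bigl(e_{i,i+1}^{\be_i-\be_{i+1}+1}\,\cU+\cU\,e_{i,i+1}^{\al_i-\al_{i+1}+1}\Bigr).
\]
The multiplicity space of $\Pi_x$ is the image of $J(\be-x)$. That of $F(\om_T,c)V^*_{\la-\om_T}$ is the image of $J(T,\be(T)-c)$. In view of Lemma \ref{lem:flow}, it remains to prove that intersections of the spaces $J(T,c)$ commute with passing to the quotient by $I$. This follows from two observations.

First, $I$ is a sum of spaces of the form $J(T,c)$. Indeed, take $T=\{i\}\cup\{i+2,\dots,M\}$. Then $\fn'=\bC e_{i,i+1}$, so \eqref{eq:PBW} gives $\cU_\gamma\cap e_{i,i+1}^a\cU=J(T,a)$. Applying the antipode gives $\cU_\gamma\cap\cU e_{i,i+1}^a=J([M]\setminus T,a-\gamma(T))$.

Second, the spaces $J(T,c)$ generate a distributive lattice. This assertion depends only on $M$ and $\gamma$, so we may choose the other data freely. Take $\al=\be=(NM,N(M-1),\dots,N)$ with $N$ large, put $k=\al+\be-\gamma$, and take $V',V''$ of large dimension. Then $I=0$, and the $J(T,c)$ are themselves multiplicity spaces of modules $F(\om_T,c')V^*_{\la-\om_T}$. By Lemma \ref{lem:based} these modules are spanned by subsets of one basis. Hence they generate a distributive lattice.
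\end{proof}

\begin{prop}\label{prop:typeA}
If $\fg=\msl_n$, then $V_\bt^*=A_\bt$ for every $\bt$.
\end{prop}
\begin{proof}
Choose a partition $[M]=I_1\sqcup\dots\sqcup I_m$ with $\la_i=\om_{I_i}$. Let $b\in\cB_\bt$ and put $h(T)=\deg b^{\om_T}$. Consider the multidegrees $x$ in which $g_b\in\bigotimes_pV_{\om_{k_p}}$ has a nonzero component. By \eqref{eq:tri}, $h(T)$ is the minimum of $x(T)$ over these $x$. In particular $h$ is increasing.

Applying \eqref{eq:tri} twice shows that for two nested subsets the minima are attained at a common $x$. For the subsets $T\cap T'\subset T\cup T'$ this gives
\[
h(T\cap T')+h(T\cup T')=x(T)+x(T')\ge h(T)+h(T').
\]
So $h$ is supermodular.

The function $g(T)=\sum_{i:\,I_i\cap T\ne\emptyset}r_i$ is submodular. We have $h\le g$, because $h$ is increasing and $b\in\cB_\bt$. Frank's discrete separation theorem \cite[Chapter 46]{Sch03} provides $x\in\bZ^M$ with $h(T)\le x(T)\le g(T)$ for all $T$.

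Decrease the coordinates of $x$ for as long as the lower bounds remain valid. At the end, each index lies in a set $T$ with $x(T)=h(T)$. By supermodularity such sets are closed under unions, so $x([M])=\deg b$. Proposition \ref{prop:howe} now gives $b^*\in\Pi_x$. Since $x(I_i)\le r_i$ for all $i$, we have $\Pi_x\subset V_\bt^*$.
\end{proof}

\begin{rem}\label{rem:fail}
Let $\fg=\msl_3$, $\xi=\om_1^\vee+\om_2^\vee$, and $\bt=((\om_1,1),(\om_1,1))$. The space $V_{\om_1}^*$ has a basis $x_0,x_1,x_2$ with $\deg x_i=i$. Then $x_0x_2$ lies in $A_\bt$ but not in $V_\bt^*$. So the results of this section do not extend to all $\xi$.
\end{rem}

\section{Varieties}\label{sec:var}
Now $\xi$ is arbitrary again. We fix $X=G/Q$ and an ample line bundle $\cL_\kappa$. All highest weights below are characters of $Q$.

\subsection{Slices and valuations}
Let $t\in\bC^*$ act on the degree $j$ part of $V_\mu$ by $t^j$. This gives an action on $X$ that commutes with $L$. The orbit $C_w$ consists of the points whose limit as $t\to0$ lies in $LwQ/Q$. For $x\in X$, let $\hat x\in V_\mu$ be a vector representing $x$. If $x\in C_w$, the lowest degree occurring in $\hat x$ is $d_w(\mu)$. In particular $d_v(\mu)\le d_w(\mu)$ for $v\le w$.

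We use the standard transversal slices to Schubert cells. Take $w\in W$ representing a class other than $e$, and let $o=wQ$. Let $N_Q^-$ be the unipotent radical of the parabolic subgroup opposite to $Q$. Its conjugate by $w$ is the product of the subgroups
\[
N'=wN_Q^-w^{-1}\cap P^-,\qquad N''=wN_Q^-w^{-1}\cap\exp\fa_+.
\]
Hence the affine chart $U=wN_Q^-Q/Q$ decomposes as
\[
U\simeq N'\times\Sigma,\qquad\Sigma=N''o.
\]
The charts attached to the representatives of one class cover $C_w$.

Every $y\in\Sigma$ tends to $o$ as $t\to\infty$, and the highest degree occurring in $\hat y$ is $d_w(\mu)$. If $y\ne o$, then $y$ is not fixed, so $y\in C_v$ with $v<w$ and $d_v(\kappa)<d_w(\kappa)$. Thus $U^\circ=U\setminus C_w=N'\times(\Sigma\setminus o)$ meets exactly the orbits $C_v$ with $v<w$.

Define a second action of $\bC^*$ on $U$ by $s*(n,y)=(n,s^{-1}y)$. It grades $\bC[U]$, and the coordinates on $\Sigma$ have positive weights of the form $\langle\al,\xi\rangle$. Let $\nu_w$ be the valuation that sends a function to its lowest weight.

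Let $p_{w\mu}\in V_\mu^*$ be the coordinate dual to $v_{w\mu}$. It is $N'$-invariant and does not vanish on $U$. For $\phi\in V_\mu^*$ we put $\nu_w(\phi)=\nu_w(\phi/p_{w\mu})$. Note that
\begin{equation}\label{eq:weight}
\phi\in V_\mu^*(j)\quad\Longrightarrow\quad(\phi/p_{w\mu})|_\Sigma\ \text{ is homogeneous of weight }d_w(\mu)-j.
\end{equation}
Since $F(\mu,r)$ is $N'$-stable, it follows that
\begin{equation}\label{eq:bound}
\nu_w(\phi)\ge d_w(\mu)-r\quad\text{for }\phi\in F(\mu,r).
\end{equation}

\begin{lem}\label{lem:val}
The valuation $\nu_w$ is $P^-$-invariant and depends only on the class of $w$ in $\cW$. For $\phi\in V_\mu^*$, one has $\nu_w(\phi)\ge a$ if and only if $\phi$ annihilates the $\fp^-$-submodule generated by the vectors of degree larger than $d_w(\mu)-a$ in $\U(\fa_+)v_{w\mu}$.
\end{lem}
\begin{proof}
Let $\mathcal J_k\subset\cO_X$ be the base ideal of $F(k\kappa,k(d_w(\kappa)-1))$. It is $P^-$-stable and depends only on the class of $w$. For the first statement it suffices to show that $\mathcal J_k(U)=\{\nu_w\ge k\}$.

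One inclusion is \eqref{eq:bound}. Both ideals are $N'$-stable, so the other inclusion may be checked on $\Sigma$. Since $\cL_\kappa$ is very ample, $\bC[\Sigma]$ is generated by functions $\phi/p_{w\kappa}$ of positive weight, with $\phi\in V_\kappa^*$ homogeneous. A monomial of weight at least $k$ in these generators is divisible by one of weight at least $k$ with at most $k$ factors. By \eqref{eq:weight}, the latter lies in $\mathcal J_k|_\Sigma$.

For the second statement, note that the vectors $\hat y$, $y\in\Sigma$, span $\U(\fa_+)v_{w\mu}$. By \eqref{eq:weight}, $\nu_w(\phi)\ge a$ means that every $N'$-translate of $\phi$ annihilates the part of this space of degree larger than $d_w(\mu)-a$. By invariance we may replace $N'$ with $P^-$.
\end{proof}

\subsection{The complete truncated flag variety}
Let $n_w\bZ$ be the value group of $\nu_w$. If a prime divisor $E_w$ has valuation $\nu_w/n_w$, we write $\cE_w=E_w/n_w$. As usual, $\cO(D)=\cO(\lfloor D\rfloor)$ for a $\bQ$-divisor $D$.

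\begin{prop}\label{prop:model}
There is a normal projective $P^-$-variety $Y$ with an equivariant birational morphism $\pi:Y\to X$ such that:
\begin{enumerate}
\item $\pi$ is an isomorphism over $C_e$, and $Y\setminus C_e$ is the union of $\bQ$-Cartier prime divisors $E_w$, $w\ne e$, with valuations $\nu_w/n_w$;
\item $-\sum_wc_w\cE_w$ is $\pi$-ample for some positive integers $c_w$;
\item the sections $1\in\cO(\cE_w)$ define a smooth morphism
\[
\widehat Y=\Spec_Y\bigoplus_{a\in\bZ^{\cW\setminus e}}\cO_Y\Bigl(\sum_wa_w\cE_w\Bigr)\longrightarrow\bA^{\cW\setminus e};
\]
\item a collection of divisors $E_w$ has a common point if and only if their indices form a chain.
\end{enumerate}
If $\xi$ is minuscule, then $Y$ is smooth and $\bigcup E_w$ has simple normal crossings.
\end{prop}
\begin{proof}
We construct $Y$ over larger and larger open unions of orbits, starting with $C_e$. Suppose it is constructed, with properties (1)--(3), over an open union that contains all $C_v$ with $v<w$. We add $C_w$, working first in one chart $U$.

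\emph{The local construction.} Let $Z=\pi^{-1}(U^\circ)$. By equivariance, $Z=N'\times\pi^{-1}(\Sigma\setminus o)$, so the action $*$ lifts to $Z$. Define
\[
\widetilde U=(U^\circ\times\bA^1)/\bC^*,\qquad Y_U=(Z\times\bA^1)/\bC^*,\qquad t(z,s)=(t*z,t^{-1}s).
\]
The map $(u,s)\mapsto s*u$ exhibits $\widetilde U$ as the weighted blow-up of $U$ along $U\cap C_w$. The morphism $Z\to U^\circ$ is projective, with an invariant relatively ample divisor. Hence the geometric quotient $Y_U$ exists, is normal, and is projective over $\widetilde U$.

The open subset $s\ne0$ of $Y_U$ is identified with $Z$. Its complement is a prime divisor $E_w$. The order of $\varphi(s*z)$ along $s=0$ is $\nu_w(\varphi)$. So $E_w$ has the required valuation, and $\cE_w$ pulls back to the divisor $\{s=0\}$. For $v<w$, the divisor $E_v$ extends as the image of $E_v\times\bA^1$. All these divisors are $\bQ$-Cartier, because the stabilizers are finite. This gives (1).

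\emph{Ampleness and gluing.} The divisor $-\sum_{v<w}c_v\cE_v$ is ample over $\widetilde U$. The divisor $-\cE_w$ is pulled back from a divisor on $\widetilde U$ that is ample over $U$. So (2) holds over $U$ for large $c_w$. Choose one $c_w$ that works for all the charts covering $C_w$. Then
\[
Y_U=\Proj_U\bigoplus_{k\ge0}\{\varphi\in\cO_U:\ \nu_v(\varphi)\ge kc_v\ \text{ for all }e\ne v\le w\}.
\]
The part already constructed has the same description. By Lemma \ref{lem:val} these sheaves of algebras agree on overlaps and together form a $P^-$-equivariant sheaf. Hence the pieces glue to a $P^-$-variety.

\emph{Smoothness.} In (3) we may omit the divisors that miss a given open set, since they contribute only torus factors. Let $\mathcal S=\bigoplus_j\mathcal S_j$ be the algebra of $\widehat Z$ over a $*$-stable affine open subset of $Z$, graded by the action $*$. The corresponding algebra for $Y_U$ is
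\[
\bigoplus_{a_w\in\bZ}\ \bigoplus_{j\ge-a_w}\mathcal S_j.
\]
Sending $\varphi\in\mathcal S_j$ in the summand $a_w$ to $\varphi s^{j+a_w}$ identifies this algebra with $\mathcal S[s]$. The section $1\in\cO(\cE_w)$ becomes $s$. Thus $\widehat Y_U=\widehat Z\times\bA^1$, and (3) follows.

If $\xi$ is minuscule, all the weights on $\Sigma$ equal one. Then $Z\times\bA^1\to Y_U$ is a principal $\bC^*$-bundle, and the last assertion follows by the same induction.

\emph{Intersections.} A point of $Y$ over $C_w$ has the form $[z,0]$ in some chart. It lies on $E_w$, on the divisors that contain $z$, and on no others. Since $z$ lies over some $C_v$ with $v<w$, induction shows that the indices form a chain.

Conversely, let $v_1<\dots<v_j<w$. By induction and equivariance, $E_{v_1}\cap\dots\cap E_{v_j}$ has points over every point of $C_{v_j}$. In particular it contains a point $z\in Z$. Then $[z,0]$ lies over $C_w$ and on all the divisors of the chain.
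\end{proof}

The variety $Y$ is the quotient of $\widehat Y$ by a torus acting with finite stabilizers. So (3) and the slice theorem give the local description in Theorem \ref{thD}(a), and that part is proved.

\subsection{Spaces of sections}
By \eqref{eq:bound}, the elements of $F(k\mu,kr)$ are sections of $kD(\mu,r)$.

\begin{lem}\label{lem:free}
For sufficiently divisible $k$, the space $F(k\mu,kr)$ generates the line bundle $\cO(kD(\mu,r))$.
\end{lem}
\begin{proof}
Write $D=D(\mu,r)$. Let $z\in Y$ and $x=\pi(z)\in C_w$, and let $\delta$ be the highest degree occurring in $\hat x\in V_\mu$. If $r\ge d_w(\mu)$, then $D=\pi^*\cL_\mu$ near $z$, and some section of degree $d_w(\mu)$ does not vanish at $z$. This covers the case $r>\delta$. It remains to prove the following claim, which we do by induction on $w$.

\emph{If $r\le\delta$, then for some $k$ with $kD$ Cartier, an element of $V_{k\mu}^*(kr)$ generates $\cO(kD)$ at $z$.}

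If $r\ge d_w(\mu)$, take sections of degrees $d_w(\mu)$ and $\delta$ that do not vanish at $x$. A suitable product of their powers has the required degree.

Let $r<d_w(\mu)$. The set of points at which the conclusion holds is open and stable under $L$ and $\bC^*$. We may therefore replace $z$ by $\lim_{t\to0}tz$, and then assume $\pi(z)=o$. So $z=[z',0]$, with $y=\pi(z')\in\Sigma\setminus o$. The highest degree in $\hat y$ is $d_w(\mu)>r$. By induction, some $\phi\in V_{k\mu}^*(kr)$ generates $\cO(kD)$ at $z'$.

Put $j_0=k(d_w(\mu)-r)$, and let $\phi/p_{w\mu}^k=\sum_{j\ge j_0}\varphi_j$ be the decomposition by weight. The pullback of $\phi$ to $Z\times\bA^1$ is $\sum_js^j\varphi_j$. The pullback of $\cO(kD)$ is $s^{j_0}$ times the pullback of $\cO(kD)|_Z$. Thus $\phi$ generates at $z$ if and only if $\varphi_{j_0}$ generates $\cO(kD)|_Z$ at $z'$.

By \eqref{eq:weight}, $\varphi_{j_0}$ and $\phi/p_{w\mu}^k$ agree as functions on $\{1\}\times\pi^{-1}(\Sigma\setminus o)$. This integral subvariety contains $z'$ and is not contained in the boundary. So they also agree on it as sections of $\cO(kD)$, and $\varphi_{j_0}$ generates at $z'$.
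\end{proof}

\begin{thm}\label{thm:BW}
Let $D_\bt=\sum_iD(\la_i,r_i)$. Then $\tV_\bt^*=H^0(Y,D_\bt)=A_\bt$ inside $V_\la^*$.
\end{thm}
\begin{proof}
A section of $D_\bt$ is an element $\phi\in V_\la^*$ with
\[
\nu_w(\phi)\ge\sum_i\max\bigl(0,d_w(\la_i)-r_i\bigr)=d_w(\la)-N_w\quad\text{for all }w\ne e.
\]
The relations \eqref{eq:rel} for the class $e$ are empty. So Lemma \ref{lem:val} gives the first equality.

Let $\phi\in A_\bt$. For a given $w$, take $S=\{i:\ d_w(\la_i)>r_i\}$. By \eqref{eq:cap} and \eqref{eq:bound}, $\nu_w(\phi)\ge d_w(\la_S)-r_S$, which is the required inequality. Hence $A_\bt\subset H^0(Y,D_\bt)$.

Conversely, let $\phi\in H^0(Y,D_\bt)$. By Lemma \ref{lem:free}, for a suitable $k$ the space $\prod_iF(k\la_i,kr_i)\subset A_{k\bt}$ generates $\cO(kD_\bt)$. The section ring of $kD_\bt$ is therefore finite over the subalgebra generated by $A_{k\bt}$. So $\phi^k$ satisfies a homogeneous monic equation over this subalgebra, and Corollary \ref{cor:integral} gives $\phi\in A_\bt$.
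\end{proof}

\begin{proof}[Proof of Theorems \ref{thA}, \ref{thB}, \ref{thC} and \ref{thD}\textup{(b)}]
Theorem \ref{thD}(b) follows from Lemma \ref{lem:free} and Theorem \ref{thm:BW}. Taking $Q$ to be the Borel subgroup, we get $\tV_\bt^*=A_\bt$ for every $\bt$. This is the first statement of Theorem \ref{thA}.

The crystal operators of $\fl$ do not change $\deg b^\mu$. Hence $\cB_\bt$ is a union of connected $\fl$-crystals, and the decomposition follows by comparing characters.

The inclusion $V_\bt^*\subset A_\bt$ gives the surjection in Theorem \ref{thB}. The three cases are Propositions \ref{prop:typeA}, \ref{prop:equal}, and \ref{prop:two}. Theorem \ref{thC} follows from Proposition \ref{prop:toric} and Corollary \ref{cor:monomial}.
\end{proof}

\subsection{Homogeneous coordinate rings}
Let $X_\bt\subset\prod_i\bP(V_{\la_i}^{r_i})$ be the closure of the $P^-$-orbit of the product of highest weight lines. These varieties include the partial truncated Grassmannians.

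\begin{cor}\label{cor:ring}
Let $\xi$ be minuscule, and assume that $\fg=\msl_n$ or that all the $\la_i$ are equal. Then the multihomogeneous coordinate ring of $X_\bt$ is
\[
R_\bt=\bigoplus_\bk H^0\Bigl(Y,\sum_ik_iD(\la_i,r_i)\Bigr).
\]
In particular it is normal and Cohen--Macaulay, has rational singularities, and admits a toric degeneration.
\end{cor}
\begin{proof}
The component of multidegree $\bk$ is $\prod_iF(\la_i,r_i)^{k_i}$. Apply Theorems \ref{thB} and \ref{thm:BW} to the collection in which $(\la_i,r_i)$ is repeated $k_i$ times. We find that the component equals $H^0(Y,\sum_ik_iD(\la_i,r_i))$. This divisor is $D_{\bk\bt}$, so the component is $A_{\bk\bt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}\textup{(c)}]
Smoothness was shown in Proposition \ref{prop:model}. Let $d=d_{w_0}(\kappa)$. We claim that the semiample divisor $H=\sum_{r=0}^dD(\kappa,r)$ is ample.

Otherwise some curve has degree zero on every $D(\kappa,r)$. Since $D(\kappa,d)=\pi^*\cL_\kappa$, it lies over a point of some $C_w$, with $w\ne e$. Choose such a curve with $w$ minimal. Over a chart $U$ we have $D(\kappa,d_w(\kappa)-1)=\pi^*\cL_\kappa-\cE_w$. So the curve lies in a fiber of $Y_U\to\widetilde U$.

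This fiber is a finite quotient of a fiber of $Z\to U^\circ$. Moreover, the pullback of $D(\kappa,r)$ to $Z\times\{0\}$ is $\bQ$-linearly equivalent to $D(\kappa,r)|_Z$. We obtain a curve with the same property over some $C_v$ with $v<w$, a contradiction.

By Corollary \ref{cor:ring}, the section ring of $H$ is generated by $\prod_rF(\kappa,r)$. Hence this linear system embeds $Y$. The image is the stated orbit closure in its Segre embedding.
\end{proof}

We finish by showing that ordinary blow-ups of all Schubert varieties need not give a smooth variety. In \cite{Fe26}, for a regular weight $\la$, Feigin considers the orbit closure in the product of the projectivizations of the quotients of $V_\la$ by all proper opposite Demazure modules. In rank at least two, the factors for the simple reflections together recover $G/B$. The orbit closure is then the blow-up of $G/B$ along the product of all Schubert ideals.

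\begin{example}\label{ex:Sp4}
Let $G=Sp_4$. Identify the affine chart around the zero-dimensional Schubert variety with a maximal unipotent subgroup. Use the coordinates
\[
x_\al(x)\,x_\be(y)\,x_{\al+\be}(z)\,x_{2\al+\be}(u).
\]
The Schubert curves are the two simple root subgroups, and the Schubert surfaces are their products in the two orders. After rescaling $z$ and $u$, the Schubert ideals that are not principal are
\[
(x,y,z,u),\quad(x,z,u),\quad(y,z,u),\quad(z,u),\quad(z-xy,\ u-x^2y).
\]
The blow-up of the first three has a chart with coordinates $x$, $y/x$, $z_1=z/y$, $u_1=u/y$. Put $p=z_1$, $q=z_1-x$, and $v=u_1-xz_1$. Then $p,q,v,y/x$ are coordinates on this chart, and the last two ideals become $y\,(p,v)$ and $y\,(q,v)$.

Their simultaneous blow-up has the chart $v=pa=qb$. This is the product of a line and the quadric cone $pa=qb$, so it is singular. Thus the conjecture suggested in \cite{Fe26} fails for $Sp_4$.
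\end{example}

\end{document}
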